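\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\def\Aut{{\sf Aut}} \def\Out{{\sf Out}} \def\Inn{{\sf Inn}}
\def\K{{\sf K}}
\def\C{{\bf C}} \def\N{{\bf N}}
\def\Ga{{\it\Gamma}}
\def\PSL{{\rm PSL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Edge-primitive $2$-arc-transitive graphs]{A short proof of Lu's theorem on edge-primitive $2$-arc-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu proved that a finite edge-primitive $2$-arc-transitive graph of valency at least $3$ either is complete bipartite or has almost simple automorphism group. We give a short proof of this theorem. Beyond textbook group theory, it uses only the solubility of the outer automorphism groups of simple groups. This is used once, and is not needed for non-bipartite graphs.
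\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite, and graphs are finite, simple and undirected.

Let $\Ga=(V,E)$ be a graph. We write $\Ga(v)$ for the set of neighbors of a vertex $v$, and call $\Ga$ {\em $d$-regular} if $|\Ga(v)|=d$ for every $v$. An {\em arc} is an ordered pair of adjacent vertices, and a {\em $2$-arc} is a triple $(x,w,y)$ in which $x$ and $y$ are distinct neighbors of $w$. The graph is {\em $2$-arc-transitive} if its automorphism group $\Aut\Ga$ is transitive on the $2$-arcs, and {\em edge-primitive} if $\Aut\Ga$ is primitive on $E$. A group is {\em almost simple} if it has a nonabelian simple normal subgroup with trivial centralizer.

The study of edge-primitive graphs goes back to Weiss \cite{Weiss}, who found those of valency $3$. Giudici and Li \cite{GL} described the possible O'Nan--Scott types of their automorphism groups, and showed that diagonal and product types occur as well as the almost simple type. Li and Zhang \cite{LZ} classified the $4$-arc-transitive examples. Lu \cite{Lu} then obtained the following theorem, which is the starting point of the classifications in \cite{GK,HLL}.

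\begin{theorem}[Lu]\label{main-result}
Let $d\ge 3$, and let $\Ga$ be a $d$-regular graph which is edge-primitive and $2$-arc-transitive. Then $\Ga$ is the complete bipartite graph $\K_{d,d}$, or $\Aut\Ga$ is almost simple.
\end{theorem}

The only earlier proof known to us is the one in \cite{Lu}. It reduces to the product action type by means of \cite{GL} and Praeger's theorems \cite{P1,P2} on quasiprimitive and bipartite $2$-arc-transitive graphs. It then excludes that type using the classification of $2$-transitive groups, theorems of Gardiner and Weiss on vertex-stabilizers, and classification results on simple groups with prescribed Sylow $2$-subgroups and on primitive groups of odd degree.

In Section \ref{proof-sect} we prove Theorem \ref{main-result} without these results, and without quoting the O'Nan--Scott Theorem. Let $M=T_1\times\cdots\times T_k$ be a nonabelian minimal normal subgroup of $\Aut\Ga$. Using the coprimality of $d$ and $d-1$, we show that if an element of $M$ fixes an edge, then so does each of its $k$ components. It then follows from $2$-arc-transitivity that the stabilizer of $v$ in a single factor $T_i$ is transitive on $\Ga(v)$. If the two ends of an edge give different factors, then $\Ga$ is complete bipartite. Otherwise $k=1$.

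\vskip 5pt

\noindent{\bf Remarks on the proof of Theorem \ref{main-result}.}

(1) As in \cite{Lu}, the result is proved for every subgroup of $\Aut\Ga$ that is primitive on edges and transitive on $2$-arcs; see Theorem \ref{main-1}.

(2) The classification of finite simple groups enters only through fact (A) below, in the last paragraph of the proof of Lemma \ref{dichotomy}. For non-bipartite graphs our proof is independent of the classification.

(3) Several ingredients are known, and are proved here for completeness. Lemma \ref{dichotomy}, including its Sylow argument, is a fragment of the usual proof of the O'Nan--Scott Theorem \cite{LPS}. Lemma \ref{order} is a weak form of Scott's lemma on subdirect products \cite{Scott}, and Corollary \ref{centralizer} is contained in \cite{GL}. The observations that an edge-stabilizer of order $2$ would be a Sylow subgroup, and that the $T_i$ are not semiregular, come from \cite[Corollary 3.2 and Lemma 3.4]{Lu}.

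(4) The saving comes from the proofs of Lemma \ref{product} and Theorem \ref{main-1}. The first adapts the classical counting argument behind Burnside's theorem on the socle of a $2$-transitive group. The second plays $2$-arc-transitivity against a product structure on the edges; product structures on the vertices are studied in a similar spirit in \cite{LPSch,MS}.

\section{Preliminaries}\label{pre}

We write $\N_G(Y)$ and $\C_G(Y)$ for normalizers and centralizers. Recall that a nonabelian simple group does not have prime power order. Nor does it have a Sylow subgroup of order $2$, since an involution would then be an odd permutation in the regular representation. We quote two further facts.

\begin{enumerate}
\item[(A)] If $T$ is a nonabelian simple group, then $\Out(T)$ is soluble. This is the Schreier conjecture, a consequence of the classification of finite simple groups; see \cite[Section 4.7]{DM}.
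\item[(B)] Let $p$ and $q$ be primes, and let $Q$ be a $q$-group of automorphisms of a group $T$ of order prime to $q$. Then $T$ has a $Q$-invariant Sylow $p$-subgroup, and any two of these are conjugate under $\C_T(Q)$; see \cite[Theorem 6.2.2]{Gor}.
\end{enumerate}

\subsection{Primitive groups}
Here $G$ is a primitive permutation group with point-stabilizer $H$, and $M=T_1\times\cdots\times T_k$ is a minimal normal subgroup of $G$, where the $T_i$ are nonabelian simple groups. Let $\pi_i:M\to T_i$ be the projection. Since $M$ is transitive, $G=MH$, and so $H$ permutes the $T_i$ transitively by conjugation.

\begin{lemma}\label{dichotomy}
One of the following holds:
\begin{enumerate}
\item[(1)] for each $i$, every inner automorphism of $T_i$ is induced by an element of $\N_H(T_i)$;
\item[(2)] for each $i$, we have $\pi_i(M\cap H)=T_i\cap H$ and $|T_i\cap H|>2$.
\end{enumerate}
\end{lemma}

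\begin{proof}
As the $T_i$ are conjugate under $H$, it suffices to consider $T=T_1$. Let $X\le\Aut(T)$ be the group induced by $\N_H(T)$. Identify $T$ with $\Inn(T)$, and put $R=X\cap T$. If $R=T$ then (1) holds, so let $R\ne T$. We claim that
\[\tag{$*$}\mbox{every proper $X$-invariant subgroup $Y$ of $T$ lies in $H$.}\]
Indeed, for $h\in H$ the subgroup $Y^h$ depends only on $T^h$, so $L=\langle Y^h\mid h\in H\rangle$ has order $|Y|^k<|M|$. If $Y\not\le H$, then $G=LH$ by the maximality of $H$. Thus $1\ne L\unlhd G$, contrary to the minimality of $M$.

By $(*)$, $R\le T\cap H$. An element $m\in M\cap H$ acts on $T$ as $\pi_1(m)$ does, so $\pi_1(M\cap H)\le R$. Hence $R=T\cap H=\pi_1(M\cap H)$, and it remains to show that $|R|>2$.

Suppose that $|R|=2$. Then $\N_T(R)$ is proper and $X$-invariant, so $\N_T(R)=R$ by $(*)$. This makes $R$ a Sylow $2$-subgroup of $T$, which is impossible.

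Suppose that $R=1$. Then $X$ is soluble by (A), and by $(*)$ the only $X$-invariant subgroups of $T$ are $1$ and $T$. In particular $X\ne 1$, so $X$ has a normal $q$-subgroup $Q\ne 1$ for some prime $q$. The subgroup $\C_T(Q)$ is proper and $X$-invariant, hence trivial, and so $|T|\equiv 1\pmod q$. Let $p$ be a prime divisor of $|T|$. By (B), $T$ has exactly one $Q$-invariant Sylow $p$-subgroup. Since $Q\unlhd X$, this subgroup is $X$-invariant, a contradiction.
\end{proof}

\begin{lemma}\label{order}
Assume that Lemma {\rm\ref{dichotomy}(1)} holds, and let $D$ be a subgroup of index $2$ in $H$. If $L\le M$ is normalized by $D$, then $|L|$ is a power of $|T_1|$.
\end{lemma}

\begin{proof}
Since $T_i$ has no subgroup of index $2$, the group $\N_D(T_i)$ also induces all inner automorphisms of $T_i$. It normalizes $\pi_i(L)$, so $\pi_i(L)\unlhd T_i$. Put $L_0=1$ and $L_i=L\cap(T_1\times\cdots\times T_i)\unlhd L$. Then
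\[L_i/L_{i-1}\cong\pi_i(L_i)\unlhd\pi_i(L)\unlhd T_i,\]
and so each $L_i/L_{i-1}$ has order $1$ or $|T_1|$.
\end{proof}

\subsection{Complete bipartite graphs}
We recognize the exceptional graph in Theorem \ref{main-result} as follows.

\begin{lemma}\label{commute}
Let $\{u,v\}$ be an edge of a connected $d$-regular graph $\Ga$, and let $A,B\le\Aut\Ga$ centralize each other. Assume that $A$ fixes $u$ and is transitive on $\Ga(u)$, and that $B$ fixes $v$ and is transitive on $\Ga(v)$. Then $\Ga\cong\K_{d,d}$.
\end{lemma}

\begin{proof}
For $a\in A$ and $b\in B$, the pair $\{u^b,v^a\}=\{u,v\}^{ab}$ is an edge. Thus each vertex of $\Ga(v)$ is adjacent to each vertex of $\Ga(u)$. This gives a subgraph $\K_{d,d}$, which is all of $\Ga$ because $\Ga$ is connected and $d$-regular.
\end{proof}

\section{The proof of Theorem \ref{main-result}}\label{proof-sect}

Throughout this section, $\Ga=(V,E)$ is a $d$-regular graph with $d\ge 3$, and $G\le\Aut\Ga$ is primitive on $E$ and transitive on the $2$-arcs.

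The edge sets of the components of $\Ga$ are blocks of size at least $3$, so $\Ga$ is connected. Each vertex is the intersection of two edges, so $G$ is faithful on $E$. By $2$-arc-transitivity, $G$ is transitive on the arcs, and each vertex-stabilizer $G_w$ is $2$-transitive on $\Ga(w)$. Fix an edge $\{u,v\}$, and put
\[H=G_{\{u,v\}},\qquad D=G_{uv}=G_u\cap G_v.\]
Then $|H:D|=2$. Let $M$ be a minimal normal subgroup of $G$.

\begin{lemma}\label{local}
If $1\ne N\unlhd G$, then $N_w$ is transitive on $\Ga(w)$ for every $w\in V$.
\end{lemma}

\begin{proof}
Being transitive on $E$, the group $N$ has at most two orbits on arcs. As $d\ge 3$, two of the arcs starting at $w$ lie in the same orbit. So $N_w$ induces on $\Ga(w)$ a nontrivial normal subgroup of a $2$-transitive group, and such a subgroup is transitive.
\end{proof}

\begin{corollary}\label{centralizer}
If $\Ga\not\cong\K_{d,d}$, then $\C_G(M)=1$. In particular, $M=T_1\times\cdots\times T_k$ for isomorphic nonabelian simple groups $T_i$.
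\end{corollary}

\begin{proof}
If the normal subgroup $C=\C_G(M)$ is nontrivial, then Lemma \ref{local} shows that Lemma \ref{commute} applies to $A=C_u$ and $B=M_v$.
\end{proof}

We may now apply Lemma \ref{dichotomy} to the action of $G$ on $E$.

\begin{lemma}\label{product}
If $\Ga\not\cong\K_{d,d}$, then $\pi_i(M\cap H)=T_i\cap H$ and $|T_i\cap H|>2$ for each $i$.
\end{lemma}

\begin{proof}
Suppose not. By Lemmas \ref{dichotomy} and \ref{order}, both $|M_v|$ and $|M_{uv}|$ are powers of $|T_1|$. By Lemma \ref{local}, $d=|M_v:M_{uv}|$, and so $|T_1|$ divides $d$.

Now $M_{uv}\unlhd D$, and $D$ is transitive on $\Ga(v)\setminus\{u\}$. Hence the orbits of $M_{uv}$ on this set have a common length. This length divides the coprime numbers $d-1$ and $|M_{uv}|$, so it is $1$. Thus $M_v$ induces on $\Ga(v)$ a regular normal subgroup of a $2$-transitive group. The nonidentity elements of such a subgroup are conjugate under a point-stabilizer, and so they all have the same order. Therefore $d$ is a prime power. Then so is $|T_1|$, a contradiction.
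\end{proof}

Theorem \ref{main-result} is the case $G=\Aut\Ga$ of the next result.

\begin{theorem}\label{main-1}
Let $\Ga$ be a $d$-regular graph with $d\ge 3$, and let $G\le\Aut\Ga$ be primitive on the edges and transitive on the $2$-arcs of $\Ga$. Then $\Ga\cong\K_{d,d}$, or $G$ is almost simple.
\end{theorem}

\begin{proof}
Assume that $\Ga\not\cong\K_{d,d}$, and keep the notation above. Let $S$ be the union $T_1\cup\cdots\cup T_k$, which is closed under conjugation by $G$. Since $|T_1\cap H|>2$, some nonidentity element of $T_1$ fixes $v$. As $\Ga$ is connected, this element fixes some vertex and moves a neighbor of that vertex. By $2$-arc-transitivity, it follows that
\[\tag{$**$}\mbox{for every $2$-arc $(x,w,y)$, some element of $S$ fixes $w$ and maps $x$ to $y$.}\]

We claim that the elements of $S$ which fix $v$ and move $u$ all lie in the same factor. Suppose that $a\in T_i$ and $b\in T_j$ are two such elements, with $i\ne j$. By $(**)$, some $c\in S$ fixes $v$ and satisfies $u^c=u^{ab}$; here we take $c=1$ if $u^{ab}=u$. Say $c\in T_l$. Since $ab=ba$, we may interchange $a$ and $b$ if necessary, and so assume that $l\ne i$. The element $abc^{-1}$ fixes $u$ and $v$, so Lemma \ref{product} gives
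\[a=\pi_i(abc^{-1})\in H.\]
But $a$ fixes $v$ and moves $u$, so $a\notin H$. This proves the claim.

By the claim and $(**)$, there is a factor $T=T_i$ such that $T_v$ is transitive on $\Ga(v)$. Let $g\in H\setminus D$. Then $v^g=u$, so $(T^g)_u$ is transitive on $\Ga(u)$. Distinct factors centralize each other, and so $T^g=T$ by Lemma \ref{commute}. Since $H\setminus D$ generates $H$, we have $T\unlhd MH=G$. Hence $M=T$, and $G$ is almost simple by Corollary \ref{centralizer}.
\end{proof}

Finally, we justify Remark (2). Fact (A) was used only in the case $R=1$ of the proof of Lemma \ref{dichotomy}, and in that case $M\cap H=1$. Then no element of $M$ reverses the arc $(u,v)$, so $M$ is intransitive on $V$ by Lemma \ref{local}. As $M$ is transitive on $E$, the graph $\Ga$ is bipartite.

\section{An example}

In Theorem \ref{main-1}, the $2$-transitivity of $G_v$ on $\Ga(v)$ cannot be weakened to primitivity. The following graph, of the product type studied in \cite{GL}, shows this.

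\begin{example}
Let $P$ and $L$ be the sets of points and lines of the Fano plane, and let $T=\PSL(3,2)$. Choose an incident pair $(p,\ell)$, with stabilizer $R$ in $T$, and a duality $\tau$ interchanging $p$ and $\ell$. Then $|R|=8$, and $R\langle\tau\rangle$ is maximal in $T\langle\tau\rangle$ because the Heawood graph is edge-primitive \cite{Weiss}.

Define $\Ga$ on $P^2\cup L^2$ by joining $(p_1,p_2)$ to $(\ell_1,\ell_2)$ when $p_1\in\ell_1$ and $p_2\in\ell_2$. This graph has $98$ vertices and valency $9$. Let $M=T\times T$, let $\sigma$ interchange the two coordinates, and put $G=\langle M,(\tau,\tau),\sigma\rangle$. Then $G$ is arc-transitive and is not almost simple. A vertex-stabilizer induces the primitive group ${\rm S}_3\wr{\rm S}_2$ on the nine neighbors.

To see that $G$ is edge-primitive, let $H$ be the stabilizer of $\{(p,p),(\ell,\ell)\}$, and let $H<K\le G$. As $G=MH$, we have $K\cap M>R\times R$. Since $\sigma,(\tau,\tau)\in K$, the two projections of $K\cap M$ are equal, contain $R$ properly, and are normalized by $\tau$. Hence they equal $T$. So $K$ meets each factor of $M$ in a normal subgroup of that factor containing $R$. Thus $M\le K$ and $K=G$.
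\end{example}

\end{document}
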